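\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{_{\langle m\rangle}}

\title{The number of delays in versal unfoldings of linear retarded functional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buono and LeBlanc showed that any finite set of eigenvalues of a linear retarded functional differential equation can be versally unfolded by adding discrete delays. We study the least number $N$ of delays for which this is possible. A necessary and sufficient condition on the delays leads to a lower bound $\rho$, computed from the left and right eigenfunctions. We prove that $N=\lceil\rho\rceil$ for nonresonant multiple Hopf points, possibly interacting with a nilpotent Jordan block of any size. The formula is false in general, and we find the exact threshold for $\rho$ below which $m$ delays always suffice. For systems of $n$ equations this gives $\rho\le N\le\rho+(n^2-1)/2$, where the order $n^2$ cannot be improved. A generic system with $c\ge n$ simple eigenvalues to unfold needs exactly $\lceil c/n^2\rceil$ delays, whereas the earlier bound is $c-n+1$.
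\end{abstract}

\section{Introduction}

A differential model usually comes with parameters, and one of the first tasks in a bifurcation analysis is to decide whether they are rich enough to produce all the behaviour that can occur near a degenerate equilibrium. If they are not, then the form of the model excludes some of the expected dynamics, and one would like to know how much has to be added to it.

For retarded functional differential equations (RFDEs) \cite{HVL}, a natural measure of what has to be added is the number of delays. Faria and Magalh\~aes \cite{FMR} bounded the number of delays needed to realize a given jet on a finite-dimensional invariant manifold. For scalar equations, the restrictions caused by having too few delays were studied in \cite{FM96,BB}, and by Choi and LeBlanc \cite{CL} for nonresonant multiple Hopf points. The last paper points out that systems are algebraically much more complex.

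The linear problem for systems was taken up by Buono and LeBlanc \cite{BL}, who later treated equations with symmetry \cite{BL2}. Consider a linear RFDE in $\C^n$ and a finite set $\Lambda$ of its eigenvalues. Let the columns of $\Phi$ be a basis of the corresponding $c$-dimensional eigenspace, on which the flow is $\dot x=Bx$. Their main result \cite[Theorem 7.4]{BL} produces a mini-versal unfolding of $B$ from any delays $\theta_1,\dots,\theta_m$ for which $\mathrm{col}(\Phi(\theta_1),\dots,\Phi(\theta_m))$ has rank $c$. This rank condition can always be met with $c-q+1$ delays, where $q=\mathrm{rank}\,\Phi(0)\le n$, and it can never be met with fewer than $c/n$. It is not necessary for versality, and it leaves open the question which we address here: what is the least number $N$ of delays in a versal unfolding?

Our strategy is to dualize. In place of a complement to the similarity orbit of $B$, we work with the matrices commuting with $B$. We identify them with a translation invariant space $V$ of $n\times n$ matrix functions, and the question becomes one of interpolation in $V$.

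An unfolding of $B$ is an analytic matrix family $\cB(\alpha)$ with $\cB(0)=B$. It is \emph{versal} if every other unfolding is locally of the form $C(\beta)\cB(\phi(\beta))C(\beta)^{-1}$, with $C$ and $\phi$ analytic, $C(0)=I$ and $\phi(0)=0$. It is \emph{mini-versal} if, in addition, it has as few parameters as possible. We rely on Arnold's criterion \cite{Ar}, which holds over $\R$ as well as over $\C$.

\begin{prop}\label{arnold}
An unfolding $\cB(\alpha)$ is versal if and only if the derivatives $\partial\cB(0)/\partial\alpha_k$ and the commutators $BM-MB$ together span $\Mat_{c\times c}$. A mini-versal unfolding has $\delta$ parameters, where $\delta=\dim\{X: XB=BX\}$.
\end{prop}

We have three main results. The first (Theorem \ref{crit}) says that a set of delays carries a versal unfolding exactly when no non-zero element of $V$ vanishes on it. Each parameter can then be made to multiply one delayed variable in one equation. It follows that $N\ge\rho$, where $\rho$ is the largest ratio $\dim W/\dim W(0)$ over the invariant subspaces $W\subset V$, and $W(0)$ is the space of values of $W$ at $0$.

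The second result is that $N=\lceil\rho\rceil$ for real equations at a nonresonant multiple Hopf point, with or without a Jordan block at zero. The same formula holds for every equation with $\delta\le5$.

One would like this formula to hold always. The third result is that it does not, together with the best possible substitute. For an explicit function $\rho_m(r)$, the conditions $\dim V(0)\le r$ and $\rho<\rho_m(r)$ imply $N\le m$, and for all $m$ and $r$ this fails at $\rho=\rho_m(r)$. In particular, for $\rho>1$ and $r=\dim V(0)\le n^2$,
\[
0\le N-\rho\le\min\Big\{\frac{r-1}{2},\ (\rho-1)\lceil\log_\rho r\rceil\Big\}.
\]
The second and third results are Theorem \ref{main} and Corollary \ref{explicit}. We do not give a closed formula for $N$ valid for all equations. Example \ref{rigid} shows that such a formula would characterize the generic rigidity of frameworks in every dimension.

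The interpolation problem is related to that of spanning a representation of a group by translates of a subspace. For irreducible representations, and in our notation, Blomenhofer and Casarotti \cite{BC} proved the bound $\rho+r$, and Jezernik and \v Spenko \cite{JS} proved the bound $\rho(1+\ln r)+1$. The latter authors also used symmetric powers to show that a logarithm can occur, and our extremal equations are built from truncations of those examples. These bounds do not apply to a one-parameter group, which acts reducibly. Our argument is different, and rests on Caviglia's form \cite{Ca} of Green's hyperplane restriction theorem \cite{Gr}. It also sharpens both bounds for connected reductive groups (Remark \ref{groups}). In the nonresonant case we start from Rado's theorem \cite{Ra} and from Birkhoff interpolation \cite{Fe,LJR}, and the main difficulty is that conjugate eigenvalues are never independent.

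We work over $\C$. Real unfoldings are discussed in Section \ref{decomp}.

\section{Reduction of linear RFDEs}

Let $\cL_0$ be a bounded linear operator from $C([-\tau,0],\C^n)$ to $\C^n$, and consider
\begin{equation}\label{fde}
\dot z(t)=\cL_0(z_t),
\end{equation}
with characteristic matrix $\Delta(\lambda)=\lambda I-\cL_0(e^{\lambda\,\cdot}I)$. Fix a non-empty finite set $\Lambda$ of roots of $\det\Delta$. Let the $c$ columns of $\Phi$ and the $c$ rows of $\Psi$ be dual bases of the generalized eigenspaces $P$ and $P^*$ of (\ref{fde}) and of its adjoint \cite{HVL}. Then
\[
\Phi(\theta)=\Phi(0)e^{B\theta},\qquad \Psi(s)=e^{-Bs}\Psi(0),
\]
and we regard $\Phi$ and $\Psi$ as entire functions.

Let $\cL(\alpha)$ be an analytic family of operators with $\cL(0)=\cL_0$, and put $L_k=\partial\cL(0)/\partial\alpha_k$. By \cite[Sections 4 and 5]{BL}, for small $\alpha$ the equation $\dot z(t)=\cL(\alpha)(z_t)$ has a $c$-dimensional invariant subspace near $P$, on which it reduces to $\dot x=\cB(\alpha)x$ with
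\begin{equation}\label{deriv}
\cB(0)=B,\qquad \frac{\partial\cB}{\partial\alpha_k}(0)=\Psi(0)L_k(\Phi).
\end{equation}
Operators act on matrix functions column by column. Following \cite{BL}, we call $\cL(\alpha)$ \emph{$\Lambda$-versal} or \emph{$\Lambda$-mini-versal} when $\cB(\alpha)$ is versal or mini-versal.

\begin{Def}
The delays $\theta_1,\dots,\theta_m\in[-\tau,0]$ \emph{carry a versal unfolding} if there is a $\Lambda$-versal family of the form
\[
\cL(\alpha)(\varphi)=\cL_0(\varphi)+\sum_{l=1}^m A_l(\alpha)\varphi(\theta_l),\qquad A_l(0)=0 .
\]
We write $N$ for the least $m$ for which such delays exist.
\end{Def}

As in \cite{BL}, the point $\theta=0$ counts as a delay. To construct examples we need an elementary realization lemma, in the spirit of \cite{FMR}.

\begin{lemma}\label{realize}
Finite Taylor expansions of $\Delta$ at finitely many points can be prescribed arbitrarily, by an operator $\cL_0$ with discrete delays. In particular, given distinct $\lambda_1,\dots,\lambda_c$, non-zero columns $u_k$ and non-zero rows $v_k$, we can arrange that each $\lambda_k$ is a simple eigenvalue with $\Delta(\lambda_k)u_k=0$ and $v_k\Delta(\lambda_k)=0$. If the data are symmetric under complex conjugation, then $\cL_0$ can be taken real.
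\end{lemma}

\begin{proof}
The relevant functions $\theta^ae^{\lambda_k\theta}$ are linearly independent, so there are equally many points $\theta_l\in[-\tau,0]$ at which their matrix of values is invertible. The conditions on $\Delta(\lambda)=\lambda I-\sum A_le^{\lambda\theta_l}$ then determine the $A_l$ uniquely, and uniqueness gives the last statement. For the second statement, prescribe $\Delta(\lambda_k)$ of rank $n-1$ with the given null vectors, and $\Delta'(\lambda_k)$ with $v_k\Delta'(\lambda_k)u_k\ne0$.
\end{proof}

\section{Necessary and sufficient condition for versality}

For $X$ commuting with $B$, define
\[
F_X(\theta)=\Phi(\theta)X\Psi(0)=\Phi(0)X\Psi(-\theta),
\]
and let $V$ be the space of all these $n\times n$ matrix functions. It does not depend on the choice of bases. It is invariant under translation, since $F_X(\theta+s)=F_{e^{Bs}X}(\theta)$. If all the eigenvalues in $\Lambda$ are simple, then $V$ has the basis $e^{\lambda_k\theta}u_kv_k$, where $u_k$ and $v_k$ are right and left null vectors of $\Delta(\lambda_k)$.

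\begin{lemma}\label{inj}
The map $X\mapsto F_X$ is injective, so $\dim V=\delta$.
\end{lemma}

\begin{proof}
If $F_X=0$, then $X\Psi(0)=0$, because the columns of $\Phi$ are independent functions. Hence $X\Psi(s)=e^{-Bs}X\Psi(0)=0$ for all $s$. The rows of $\Psi$ are independent functions, so $X=0$.
\end{proof}

For $\boldsymbol\theta=(\theta_1,\dots,\theta_m)\in\C^m$, let
\[
K(\boldsymbol\theta)=\{F\in V: F(\theta_1)=\dots=F(\theta_m)=0\}.
\]
We denote the standard basis of $\C^n$ by $e_1,\dots,e_n$.

\begin{thm}\label{crit}
\begin{enumerate}
\item[(a)] A family $\cL(\alpha)$ is $\Lambda$-versal if and only if no non-zero $F\in V$ satisfies $\tr L_k(F)=0$ for all $k$.
\item[(b)] The delays $\theta_1,\dots,\theta_m$ carry a versal unfolding if and only if $K(\boldsymbol\theta)=0$. In that case there are indices $i_k,j_k,l_k$ such that
\begin{equation}\label{sparse}
\dot z(t)=\cL_0(z_t)+\sum_{k=1}^{\delta}\alpha_k\,z_{j_k}(t+\theta_{l_k})\,e_{i_k}
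\end{equation}
is $\Lambda$-mini-versal.
\item[(c)] We have $N\le m$ if and only if $K(\boldsymbol\theta)=0$ for some $\boldsymbol\theta\in\C^m$. In that case almost every $\boldsymbol\theta\in[-\tau,0]^m$ carries a versal unfolding, and so does almost every such $\boldsymbol\theta$ with $\theta_1=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For the non-degenerate form $\tr(XM)$, the annihilator of the commutators $BM-MB$ is the set of matrices $X$ commuting with $B$. For such $X$,
\[
\tr\big(X\Psi(0)L_k(\Phi)\big)=\tr\big(L_k(\Phi)X\Psi(0)\big)=\tr L_k(F_X).
\]
So (a) follows from Proposition \ref{arnold}, (\ref{deriv}) and Lemma \ref{inj}.

For a family with delays $\boldsymbol\theta$, each $L_k$ vanishes on $K(\boldsymbol\theta)$, so versality forces $K(\boldsymbol\theta)=0$. Conversely, if $K(\boldsymbol\theta)=0$, then the functionals $F\mapsto F_{ji}(\theta_l)$ span $V^*$, and $\delta$ of them form a basis. The operator $L(\varphi)=\varphi_j(\theta_l)e_i$ has $\tr L(F)=F_{ji}(\theta_l)$. This proves (b).

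The condition $K(\boldsymbol\theta)=0$ says that some $\delta\times\delta$ minor of the evaluation matrix is non-zero. These minors are entire functions of $\boldsymbol\theta$, and the condition is unchanged when all the $\theta_l$ are translated by the same amount. This proves (c).
\end{proof}

If $\mathrm{col}(\Phi(\theta_1),\dots,\Phi(\theta_m))$ has rank $c$, then $F_X\in K(\boldsymbol\theta)$ implies $X\Psi(0)=0$, so $F_X=0$. Thus we recover the existence theorem of \cite{BL} and the bound $N\le c-q+1$.

For a subspace $W\subset V$, put $W(\theta)=\{F(\theta):F\in W\}$. We call $W$ \emph{invariant} if it is invariant under translation, or equivalently under differentiation. In that case $W(\theta)=W(0)$ for all $\theta$.

\begin{Def}
We set
\[
\rho=\max\Big\{\frac{\dim W}{\dim W(0)}\ :\ 0\neq W\subset V\text{ invariant}\Big\}.
\]
\end{Def}

If $K(\boldsymbol\theta)=0$, then each invariant $W$ embeds in $W(0)^m$. Therefore
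\begin{equation}\label{lower}
N\ge\rho .
\end{equation}
If $\rho=1$, then evaluation at $0$ is injective on $V$, and $N=1$. For simple eigenvalues, the invariant subspaces are spanned by subsets of the basis above, so
\[
\rho=\max_{\emptyset\ne A\subset\{1,\dots,c\}}\frac{|A|}{\dim\mathrm{span}\{u_kv_k:k\in A\}} .
\]

\begin{rmk}\label{sum}
Suppose that $V=V_1\oplus V_2$, with $V_1,V_2$ invariant and $V_1(0)\cap V_2(0)=0$. Then $N$ and $\rho$ are the larger of the corresponding numbers for $V_1$ and $V_2$. For $N$ this is clear. For $\rho$, take an invariant $W$, let $W_1=W\cap V_1$, and let $W_2$ be the projection of $W$ to $V_2$. Then $\dim W=\dim W_1+\dim W_2$ and $\dim W(0)\ge\dim W_1(0)+\dim W_2(0)$.
\end{rmk}

\section{Obstructions to unfolding with $m$ delays}

The purpose of this section is to show that if $m$ delays do not suffice, then some invariant subspace is large compared with its space of values.

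\subsection{Macaulay representations}

Fix $m\ge1$. Every integer $s\ge1$ can be written in exactly one way as
\[
s=\binom{b_m}{m}+\binom{b_{m-1}}{m-1}+\dots+\binom{b_j}{j},\qquad b_m>\dots>b_j\ge j\ge1 .
\]
Define
\[
s\gr=\sum_{i=j}^m\binom{b_i-1}{i},\qquad G_m(s)=\sum_{i=j}^m\binom{b_i+1}{i},
\]
with $0\gr=G_m(0)=0$. Our threshold is
\begin{equation}\label{threshold}
\rho_m(r)=\min_{1\le s\le r}\frac{G_m(s)}{s}.
\end{equation}
Write the monomials of degree $m$ in $x_0,x_1,\dots$ as $x_{a_m}\cdots x_{a_1}$ with $a_m\ge\dots\ge a_1$, and order them lexicographically by $(a_m,\dots,a_1)$. The list starts with $x_0^m$. The following facts are standard or elementary, and are proved in the appendix.

\begin{lemma}\label{num}
\begin{enumerate}
\item[(a)] Exactly $w\gr$ of the first $w$ monomials are free of $x_0$.
\item[(b)] We have $w\gr\ge s$ if and only if $w\ge G_m(s)$. Moreover $G_m(s)\gr=s$, and $G_m$ is increasing.
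\item[(c)] $G_m(s)\ge s(m+1)-\binom s2$, with equality for $s\le m+1$.
\item[(d)] If $p\ge1$ is an integer and $s\le\binom{m+p-1}{m}$, then $G_m(s)\ge(1+m/p)s$. Equality holds for $s=\binom{m+p-1}{m}$.
\end{enumerate}
\end{lemma}

We use Green's theorem \cite{Gr} in the stronger form due to Caviglia \cite[Theorem 1.20]{Ca}. Here $S_i$ is the space of forms of degree $i$ in a polynomial ring $S$ over $\C$ in finitely many variables.

\begin{thm}[Green, Caviglia]\label{green}
Let $I\subset S_m$ be a subspace of codimension $w$. For all $\ell\in S_1$ outside a finite union of proper linear subspaces,
\[
\dim S_m/(I+\ell S_{m-1})\le w\gr .
\]
\end{thm}

\subsection{Construction of an invariant subspace}

\begin{prop}\label{obstruct}
If $N>m$, then there is a non-zero invariant subspace $W\subset V$ with $\dim W\ge G_m(\dim W(0))$.
\end{prop}

\begin{proof}
By Theorem \ref{crit}(c), $K(\boldsymbol\theta)\ne0$ for all $\boldsymbol\theta\in\C^m$.

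\emph{Step 1: a symmetric section of $K$.} Apply Cramer's rule to a largest minor of the evaluation matrix which does not vanish identically. This gives a map $u:\C^m\to V$, not identically zero, with $u(\boldsymbol\theta)\in K(\boldsymbol\theta)$. Its coordinates are minors, and hence finite sums of products of entire functions of the individual $\theta_l$. Choose $\phi\in V^*$ with $\phi\circ u\not\equiv0$, and set
\[
v(\boldsymbol\theta)=\sum_{\sigma}u(\sigma\boldsymbol\theta)\prod_{\sigma'\ne\sigma}\phi\big(u(\sigma'\boldsymbol\theta)\big),
\]
where $\sigma$ and $\sigma'$ range over the permutations of the $m$ variables. Then $v$ is symmetric, and $v(\boldsymbol\theta)\in K(\boldsymbol\theta)$ because $K(\sigma\boldsymbol\theta)=K(\boldsymbol\theta)$. Also $v\not\equiv0$, because $\phi(v(\boldsymbol\theta))=m!\prod_\sigma\phi(u(\sigma\boldsymbol\theta))$.

\emph{Step 2: restriction to a hyperplane.} There are linearly independent entire functions $f_0,\dots,f_k$ such that
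\[
v(\boldsymbol\theta)=\sum_{i_1,\dots,i_m} f_{i_1}(\theta_1)\cdots f_{i_m}(\theta_m)\,v_{i_1\cdots i_m},\qquad v_{i_1\cdots i_m}\in V .
\]
The coefficients are unique, hence symmetric in their indices. Let $S=\C[x_0,\dots,x_k]$, define a linear map $\pi:S_m\to V$ by $\pi(x_{i_1}\cdots x_{i_m})=v_{i_1\cdots i_m}$, and put $\ell_\theta=\sum f_i(\theta)x_i$. Then
\[
v(\boldsymbol\theta)=\pi(\ell_{\theta_1}\cdots\ell_{\theta_m}).
\]
Let $U=\pi(S_m)$ and $w=\dim U\ge1$. The forms $\ell_\theta$ span $S_1$. Hence $\pi(\ell_\theta S_{m-1})$ is spanned by the elements $v(\theta,\theta_2,\dots,\theta_m)$, all of which vanish at $\theta$. It follows that
\[
\dim U(\theta)\le\dim S_m/(\ker\pi+\ell_\theta S_{m-1}).
\]
A proper subspace of $S_1$ contains $\ell_\theta$ only for a discrete set of $\theta$. So Theorem \ref{green} gives $\dim U(\theta)\le w\gr$ outside a discrete set, and then for all $\theta$ by semicontinuity of the rank.

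\emph{Step 3: invariance.} Consider the $w$-dimensional subspaces $W\subset V$ with $\dim W(\theta)\le w\gr$ for all $\theta$. They form a closed subvariety of the Grassmannian, which is non-empty by Step 2. It is preserved by the translations, and therefore by their Zariski closure in $GL(V)$, which is a connected commutative algebraic group. By Borel's fixed point theorem \cite[Theorem 10.4]{Bo}, it contains an invariant subspace $W$. Lemma \ref{num}(b) now gives $w\ge G_m(\dim W(0))$.
\end{proof}

\begin{rmk}\label{groups}
Steps 1 and 2 apply to holomorphic functions on any connected complex manifold. Let $E$ be an irreducible representation of a connected complex reductive group, and let $E_0\subset E$ have dimension $r\ge1$. Apply these steps to the functions $g\mapsto(\phi\circ g)|_{E_0}$, for $\phi\in E^*$. By \cite[Theorem A]{JS}, the resulting space $U$ has $\dim U(g)\ge wr/\dim E$ for some $g$. Hence $m$ translates of $E_0$ span $E$ whenever $\dim E/r<\rho_m(r)$.
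\end{rmk}

\section{Nonresonant critical eigenvalues}

Throughout this section we make the following assumption. Unlike rational independence, it excludes only finitely many resonances.

\begin{hyp}\label{nonres}
The operator $\cL_0$ is real. The non-zero elements of $\Lambda$ are simple eigenvalues $\pm i\omega_1,\dots,\pm i\omega_d$, with $d\ge0$, and
\[
k_1\omega_1+\dots+k_d\omega_d\ne0\quad\text{for all non-zero }k\in\{0,\pm1,\pm2\}^d .
\]
If $0\in\Lambda$, then $B$ has a single Jordan block at $0$.
\end{hyp}

Let $p\ge0$ be the size of that block. The matrices commuting with a Jordan block are the polynomials in it. So $V$ has a basis consisting of the functions $e^{\pm i\omega_j\theta}M_{\pm j}$, with $M_{-j}=\overline{M_j}$, and
\[
H_s(\theta)=\sum_{a=1}^s\frac{\theta^{s-a}}{(s-a)!}Z_a,\qquad 1\le s\le p,
\]
with real matrices $Z_a$. Let $J=\{\pm1,\dots,\pm d\}$. For $A\subset J$, let $Y_A$ be the span of the $M_j$ with $j\in A$, and let $\mathcal Z_s$ be the span of $Z_1,\dots,Z_s$. Put $m=\lceil\rho\rceil$. By the definition of $\rho$,
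\begin{equation}\label{hall}
|A|+s\le m\dim(Y_A+\mathcal Z_s)\qquad(A\subset J,\ 0\le s\le p).
\end{equation}

\subsection{Admissible partitions}

We allow the parts of a partition $J=A_1\cup\dots\cup A_m$ to be empty. The partition is \emph{admissible} if each family $(M_j)_{j\in A_l}$ is linearly independent and
\[
\sum_{l=1}^m\dim\big((Y_{A_l}+\mathcal Z_s)/Y_{A_l}\big)\ge s\qquad(1\le s\le p).
\]
Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\C^m$. Rado's theorem \cite{Ra} states that a finite family of finite sets of vectors has linearly independent representatives if and only if, for each $k$, the union of any $k$ of the sets spans a space of dimension at least $k$.

\begin{lemma}\label{partition}
There is an admissible partition. If $m=2$, there is one with $A_2=-A_1$.
\end{lemma}

\begin{proof}
In $\C^m\otimes\Mat_{n\times n}$, consider the sets $\{\epsilon_l\otimes M_j:l\le m\}$ for $j\in J$, and $\{\epsilon_l\otimes Z_a:l\le m,\ a\le s\}$ for $1\le s\le p$. Rado's condition follows from (\ref{hall}). Put $j$ in $A_l$ if its representative is $\epsilon_l\otimes M_j$. The representatives of the first $s$ sets of the second kind lie in $\C^m\otimes\mathcal Z_s$, and are independent modulo $\bigoplus_l\epsilon_l\otimes Y_{A_l}$. So the partition is admissible.

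For $m=2$, consider instead the sets $\{M_j,M_{-j}\}$ for $1\le j\le d$, and $\{Z_1,\dots,Z_{2i-1}\}$ for $1\le i\le\lceil p/2\rceil$. By (\ref{hall}), any $k$ sets of the first kind span at least $k$ dimensions. Together with the $i$th set of the second kind they span at least $\lceil(2k+2i-1)/2\rceil=k+i$ dimensions. So Rado's theorem applies. It yields a set $A_1$ containing exactly one of each pair $\pm j$, such that $(M_j)_{j\in A_1}$ is independent and $\dim((Y_{A_1}+\mathcal Z_s)/Y_{A_1})\ge\lceil s/2\rceil$ for all $s\le p$. By complex conjugation, $A_2=-A_1$ has the same properties.
\end{proof}

Introduce independent variables $x_{j,l}$, for $j\in J$ and $l\le m$, and set
\[
\Xi=\bigwedge_{j\in J}\Big(\sum_l x_{j,l}\,\epsilon_l\otimes M_j\Big)\ \wedge\ \bigwedge_{s=1}^p\Big(\sum_l\epsilon_l\otimes H_s(\theta_l)\Big).
\]
Then $K(\boldsymbol\theta)=0$ if and only if $\Xi\ne0$ at $x_{\pm j,l}=e^{\pm i\omega_j\theta_l}$.

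We need the classical theorem that a Birkhoff interpolation problem satisfying P\'olya's condition is uniquely solvable for almost all nodes \cite{Fe}, \cite[Chapter 1]{LJR}. Explicitly, let $(l_k,a_k)$, for $1\le k\le p$, be distinct pairs of positive integers with $a_k\le k$. Then
\begin{equation}\label{birk}
\det\Big(\frac{\theta_{l_k}^{\,s-a_k}}{(s-a_k)!}\Big)_{1\le k,s\le p}\not\equiv0,
\end{equation}
where the entries with $s<a_k$ are zero.

\begin{lemma}\label{coeff}
For an admissible partition, the coefficient of $\prod_l\prod_{j\in A_l}x_{j,l}$ in $\Xi$ is a non-zero polynomial in $\boldsymbol\theta$.
\end{lemma}

\begin{proof}
We must show that, for some $\boldsymbol\theta$, the $p$ vectors $\sum_l\epsilon_l\otimes H_s(\theta_l)$ are independent modulo $\bigoplus_l\epsilon_l\otimes Y_{A_l}$. Call $(l,a)$ a jump if $Z_a\notin Y_{A_l}+\mathcal Z_{a-1}$. For each $s\le p$ there are at least $s$ jumps with $a\le s$, so we can choose distinct jumps $(l_k,a_k)$, for $1\le k\le p$, with $a_k\le k$. Let $\phi_k$ be a linear functional which vanishes on $Y_{A_{l_k}}+\mathcal Z_{a_k-1}$ and equals $1$ on $Z_{a_k}$.

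Then $\phi_k(H_s(\theta_{l_k}))$ is zero for $s<a_k$, and otherwise equals $\theta_{l_k}^{s-a_k}/(s-a_k)!$ plus terms of lower degree. The homogeneous part of degree $\sum_k(k-a_k)$ of $\det\big(\phi_k(H_s(\theta_{l_k}))\big)$ is therefore the non-zero determinant (\ref{birk}).
\end{proof}

\subsection{Conjugate pairs}

\begin{prop}\label{exact}
Under Hypothesis \ref{nonres}, $N=\lceil\rho\rceil$.
\end{prop}

\begin{proof}
By (\ref{lower}) it suffices to show that $N\le m$, and we may assume that $m\ge2$. Let $\Xi_k$ be the result of substituting $x_{-j,l}=1/x_{j,l}$ in $\Xi$ for all $1\le j\le k$ and all $l$. We claim that $\Xi_d\ne0$.

Suppose first that $m=2$. The monomials of $\Xi$ in the $x_{j,l}$ correspond to maps $j\mapsto l(j)$ on $J$, and the substitution turns them into $\prod_{j=1}^dx_{j,l(j)}/x_{j,l(-j)}$. If $l(j)\neq l(-j)$ for all $j$, then this Laurent monomial arises from no other map. So the claim follows from Lemma \ref{coeff} and the second part of Lemma \ref{partition}.

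Now let $m\ge3$. The same lemmas give $\Xi_0=\Xi\ne0$. Assume that $\Xi_{k-1}\ne0$, and write
\[
\Xi_{k-1}=\pm\sum_{l,l'}x_{k,l}\,x_{-k,l'}\ y_l\wedge y'_{l'}\wedge\Theta,\qquad y_l=\epsilon_l\otimes M_k,\quad y'_l=\epsilon_l\otimes M_{-k},
\]
where $\Theta$ is the exterior product of the remaining factors. Each of those factors is fixed when the index $l$ is permuted simultaneously in $\epsilon_l$, $\theta_l$ and the $x_{j,l}$. Hence the non-empty set
\[
T=\{(l,l'):y_l\wedge y'_{l'}\wedge\Theta\ne0\}
\]
is invariant under simultaneous permutations of $l$ and $l'$.

Suppose that $T$ contains no pair with $l\ne l'$, so that $T$ is the whole diagonal. Work over the field of rational functions in the remaining variables, modulo the span of the factors of $\Theta$. There all the $y_l$ and $y'_l$ are non-zero, and $y_l$ is parallel to $y'_{l'}$ whenever $l\ne l'$. So $y_1\parallel y'_2\parallel y_3\parallel y'_1$, which contradicts $(1,1)\in T$. Thus $T$ contains a pair with $l\ne l'$, and the coefficient of $x_{k,l}/x_{k,l'}$ in $\Xi_k$ is non-zero. The claim follows by induction.

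Finally, all exponents of the $x_{j,l}$ in $\Xi_d$ lie in $\{0,\pm1\}$. By Hypothesis \ref{nonres}, the substitution $x_{j,l}=e^{i\omega_j\theta_l}$ turns distinct monomials into distinct exponential functions of $\boldsymbol\theta$. These are linearly independent over the polynomials. Hence $K(\boldsymbol\theta)=0$ for some $\boldsymbol\theta$.
\end{proof}

\section{Unfoldings with the least number of delays}

\subsection{Main result}

Recall the threshold $\rho_m(r)$ from (\ref{threshold}).

\begin{thm}\label{main}
For every equation (\ref{fde}) and every $\Lambda$, almost every choice of $N$ delays carries a $\Lambda$-mini-versal unfolding of the form (\ref{sparse}), and $N\ge\rho$. Moreover:
\begin{enumerate}
\item[(a)] Under Hypothesis \ref{nonres}, $N=\lceil\rho\rceil$.
\item[(b)] In general, if $\dim V(0)\le r$ and $\rho<\rho_m(r)$, then $N\le m$. One can always take $r=n^2$.
\item[(c)] The threshold in (b) is optimal for all $m,r\ge1$. There is a real equation with discrete delays, and a set $\Lambda$ of simple eigenvalues, for which $\dim V(0)\le n\le r$, $\rho=\rho_m(r)$ and $N>m$.
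\end{enumerate}
\end{thm}

\begin{proof}
The first sentence is Theorem \ref{crit} together with (\ref{lower}), and (a) is Proposition \ref{exact}. If $N>m$, then the subspace given by Proposition \ref{obstruct} shows that $\rho\ge\rho_m(r)$. This proves (b).

For (c), let $s\le r$ attain the minimum in (\ref{threshold}), and put $w=G_m(s)=\rho_m(r)s$. Let $\mathcal M$ be the set of the first $w$ monomials of degree $m$, and let $S=\C[x_0,\dots,x_k]$ contain them. Let $I\subset S_m$ be the span of the other monomials, and set
\[
\ell=x_0+\dots+x_k,\qquad Y=S_m/(I+\ell S_{m-1}).
\]
Replacing a factor $x_0$ by another variable moves a monomial later in the order. So the substitution $x_0=-(x_1+\dots+x_k)$ maps $I$ onto the span of its monomials which are free of $x_0$. By Lemma \ref{num}(a,b), the monomials of $\mathcal M$ which are free of $x_0$ then form a basis of $Y$ with $s$ elements. In this basis each $\mu\in\mathcal M$ is represented by a vector $u_\mu\in\R^s$.

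Let $A\subset\mathcal M$, and let $s'$ be the dimension of the span of the $u_\mu$ with $\mu\in A$. The subspace $I+\mathrm{span}\,A$ is unchanged by rescaling the variables, and the rescalings of $\ell$ are dense in $S_1$. So the conclusion of Theorem \ref{green} holds for this subspace and our particular $\ell$. It reads $s-s'\le(w-|A|)\gr$. Hence
\[
w-|A|\ge G_m(s-s')\ge\rho_m(r)(s-s'),
\]
and subtracting from $w=\rho_m(r)s$ gives
\begin{equation}\label{dense}
|A|\le\rho_m(r)\,s' .
\end{equation}
Equality holds for $A=\mathcal M$. Taking $|A|=1$ shows that every $u_\mu$ is non-zero.

Choose rationally independent $a_0,\dots,a_k>0$, and put $\lambda_\mu=\sum_ia_i\deg_{x_i}\mu$. By Lemma \ref{realize}, there is a real equation with $n=s$ for which the $\lambda_\mu$, $\mu\in\mathcal M$, are simple eigenvalues with null vectors $u_\mu$ and $e_1^T$. Let $\Lambda$ be the set of these eigenvalues. Then $V$ has the basis $e^{\lambda_\mu\theta}u_\mu e_1^T$, so $\dim V(0)=s$, and $\rho=\rho_m(r)$ by (\ref{dense}).

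Given $\theta_1,\dots,\theta_m$, expand
\[
f=\prod_{l=1}^m\Big(\sum_ie^{-a_i\theta_l}x_i\Big)=\sum_\mu\gamma_\mu\,\mu .
\]
The vector $g(\theta)=\sum_{\mu\in\mathcal M}\gamma_\mu e^{\lambda_\mu\theta}u_\mu$ is the class in $Y$ of $f(e^{a_0\theta}x_0,\dots,e^{a_k\theta}x_k)$. For $\theta=\theta_l$ this form is divisible by $\ell$, so $g(\theta_l)=0$. The coefficient of $x_0^m$ in $f$ is non-zero, so $g\not\equiv0$. Thus $ge_1^T$ is a non-zero element of $K(\boldsymbol\theta)$, and $N>m$.
\end{proof}

\begin{cor}\label{explicit}
Let $r=\dim V(0)\le n^2$.
\begin{enumerate}
\item[(a)] $N\le\rho+(r-1)/2$.
\item[(b)] If $\rho>1$, then $N\le\rho+(\rho-1)\lceil\log_\rho r\rceil$.
\item[(c)] $N=\lceil\rho\rceil$ if $r\le2$ or if $\delta<3\lceil\rho\rceil$. In particular, $N=\lceil\rho\rceil$ whenever $\delta\le5$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\rho>1$, since otherwise $N=1$. With $m=N-1$, Theorem \ref{main}(b) and Lemma \ref{num}(c) give $\rho\ge\rho_m(r)\ge N-(r-1)/2$. This proves (a), and also (c) for $r\le2$.

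For (b), let $p=1+\lceil\log_\rho r\rceil$ and $m=1+\lfloor(\rho-1)p\rfloor$. Then $1+m/p>\rho$, and
\[
\binom{m+p-1}{m}=\prod_{i=1}^{p-1}\Big(1+\frac mi\Big)\ge\rho^{p-1}\ge r .
\]
By Lemma \ref{num}(d), $\rho_m(r)>\rho$. Hence $N\le m\le1+(\rho-1)p$.

For (c), let $m=\lceil\rho\rceil\ge2$ and suppose that $N>m$. Take $W$ from Proposition \ref{obstruct}, and let $s=\dim W(0)$. Then $G_m(s)\le\dim W\le ms$. Since $G_m(1)=m+1$ and $G_m(2)=2m+1$, we have $s\ge3$. So $\delta\ge G_m(3)=3m$.
\end{proof}

By Theorem \ref{main}(c) and Lemma \ref{num}(c), equality occurs in (a) for every $r$. By Lemma \ref{num}(d), $\rho_m(r)=2$ for $r=\binom{2m-1}{m}<4^m$. So there are equations with $\rho=2$ and $N$ arbitrarily large, and the logarithm in (b) is needed.

\begin{rmk}\label{imag}
The same failure occurs on center eigenspaces. Take an example with $n\ge2$ and simple eigenvalues $\lambda_\mu>0$, whose null vectors are $u_\mu\in\R^n$ and $e_1^T$. Replace each $\lambda_\mu$ by the pair $\pm i\lambda_\mu$, with null vectors $u_\mu$ and $(e_1\pm ie_2)^T$. Lemma \ref{realize} gives a real equation, and by Theorem \ref{crit}(c) and Remark \ref{sum} it has the same $\rho$ and $N$.
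\end{rmk}

\subsection{Generic systems}

Resonances matter only for special eigenvectors.

\begin{prop}\label{generic}
Fix $n$ and distinct numbers $\lambda_1,\dots,\lambda_c$. Suppose that $\Lambda$ consists of these numbers, as simple eigenvalues with null vectors $u_k,v_k$. If $(u_k,v_k)_{k\le c}$ lies outside a certain proper algebraic subset of $\C^{2nc}$, then $N=\lceil c/n^2\rceil$.
\end{prop}

\begin{proof}
Let $m=\lceil c/n^2\rceil$. By (\ref{lower}), $N\ge m$. For fixed $\boldsymbol\theta$, the condition $K(\boldsymbol\theta)=0$ is Zariski open in the null vectors, so one example suffices. Take
\[
u_k=(1,\lambda_k,\dots,\lambda_k^{n-1})^T,\qquad v_k=(1,\lambda_k^n,\dots,\lambda_k^{n(n-1)}).
\]
The entries of $\sum\gamma_ke^{\lambda_k\theta}u_kv_k$ are the derivatives of orders $0,\dots,n^2-1$ of $f(\theta)=\sum\gamma_ke^{\lambda_k\theta}$. Suppose that $K(\boldsymbol\theta)\neq0$ for all $\boldsymbol\theta$. Let $m$ distinct points tend to $0$, normalize $\gamma$, and pass to a convergent subsequence. By Hurwitz's theorem we obtain $f\not\equiv0$ with a zero of order at least $mn^2\ge c$ at $0$. This is impossible, since the Vandermonde matrix of the $\lambda_k$ is invertible.
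\end{proof}

All non-zero null vectors occur, by Lemma \ref{realize}. When $\Lambda=\overline\Lambda$, the data coming from real equations are Zariski dense in $\C^{2nc}$, so the proposition also applies to generic real equations.

\subsection{Decomplexification}\label{decomp}

Suppose that $\cL_0$ is real and $\Lambda=\overline\Lambda$. Then $\Phi$, $\Psi$ and $B$ can be chosen real, and a real family $\cL(\alpha)$ has a real reduction $\cB(\alpha)$. Real matrices span $\Mat_{c\times c}(\R)$ if and only if they span $\Mat_{c\times c}(\C)$ over $\C$. The perturbation terms in (\ref{sparse}) are already real. So by Proposition \ref{arnold}, restricting $\alpha$ to $\R^\delta$ in (\ref{sparse}) gives a real $\Lambda$-mini-versal unfolding, and $N$ is the same over $\R$ as over $\C$.

\section{Examples}

\begin{examp}
The equation $\ddot x(t)+\frac52x(t)+\frac32x(t-\pi)=0$, written as a system for $(x,\dot x)$, has simple eigenvalues $\pm i,\pm2i$. It is unfolded with two delays in \cite[Example 8.3]{BL}. The null vectors are $(1,\lambda)^T$ and $(\lambda,1)$, so $V$ consists of the matrices
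\[
\begin{pmatrix}f'&f\\ f''&f'\end{pmatrix},\qquad f\in\mathrm{span}\{e^{\pm i\theta},e^{\pm2i\theta}\}.
\]
Hence $\rho=4/3$, and two delays are necessary. The values of $f$ and $f'$ at $0$ and $-\pi$ determine $f$. By Theorem \ref{crit}(a), a real $\Lambda$-mini-versal unfolding is
\[
\ddot x(t)+\tfrac52x(t)+\tfrac32x(t-\pi)=\alpha_1x(t)+\alpha_2\dot x(t)+\alpha_3x(t-\pi)+\alpha_4\dot x(t-\pi).
\]
\end{examp}

\begin{examp}\label{rigid}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$, and let $a_1,\dots,a_n>0$ be rationally independent. For each edge $ij$, and for each pair with $i=j$, prescribe a simple eigenvalue $a_i+a_j$ with null vectors $e_i+e_j$ and $e_1^T$. Let $D(\theta)=\mathrm{diag}(e^{a_i\theta})$, and let $\mathbf 1=(1,\dots,1)^T$. The elements of $V$ are the functions $D(\theta)\Sigma D(\theta)\mathbf 1e_1^T$, where $\Sigma$ is symmetric and its off-diagonal entries are supported on the edges. Such a function vanishes at $\theta$ if and only if $\Sigma D(\theta)\mathbf 1=0$.

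With $\theta_1=0$, the space $K(\boldsymbol\theta)$ is therefore the space of equilibrium stress matrices \cite{CJJT} of the framework in $\R^{m-1}$ with vertices $(e^{a_i\theta_2},\dots,e^{a_i\theta_m})$. These coordinates are algebraically independent functions of $\boldsymbol\theta$. So $N\le m$ if and only if $\Gamma$ is independent in the generic $(m-1)$-dimensional rigidity matroid.

For the complete graph, $N=n$, since any $n-1$ vectors are annihilated by a non-zero symmetric matrix. On the other hand, the $n$ bases $\{e_i+e_j\}_{j\le n}$ and the basis $\{2e_j\}_{j\le n}$ together contain each of our vectors exactly twice. A subfamily of rank $s$ thus has at most $(n+1)s/2$ elements, and $\rho=(n+1)/2$.

For $n=3$ we get $\delta=6$, $\rho=2$ and $N=3$, so the number $5$ in Corollary \ref{explicit}(c) is optimal. By Remark \ref{imag}, the nonresonance condition cannot be dropped from Theorem \ref{main}(a).
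\end{examp}

\begin{examp}
We show that $N-\rho$ can be of order $n^2$. Let $a_1,\dots,a_n,b_1,\dots,b_n$ be rationally independent reals. For $i\le j$ and $k\le l$, prescribe a simple eigenvalue $a_i+a_j+b_k+b_l$ with null vectors $e_i+e_j$ and $(e_k+e_l)^T$. Then $\delta=n^2(n+1)^2/4$. The tensor products of the bases in Example \ref{rigid} are $(n+1)^2$ bases of $\Mat_{n\times n}$, which contain each matrix $(e_i+e_j)(e_k+e_l)^T$ exactly four times. Hence $\rho=(n+1)^2/4$.

Identify $\Mat_{n\times n}$ with $\C^n\otimes\C^n$, and put $D(\theta)=\mathrm{diag}(e^{(a_i+b_k)\theta})$. The elements of $V$ are the functions $D(\theta)\Sigma D(\theta)\mathbf 1$, where $\Sigma$ ranges over the span of the tensor products of two symmetric matrices. This is a $\delta$-dimensional space of symmetric $n^2\times n^2$ matrices.

For $m\le n^2$ and generic $\boldsymbol\theta$, the vectors $D(\theta_l)\mathbf 1$ are independent. Annihilating them imposes $mn^2-\binom m2$ linear conditions on a symmetric matrix. For $m=\lfloor(1-1/\sqrt2)n^2\rfloor$, this number is at most $n^4/4+m/2<\delta$, so $N>m$. Thus
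\[
N-\rho>\Big(\frac34-\frac1{\sqrt2}\Big)n^2-\frac n2-\frac14 .
\]
We do not know the best coefficient of $n^2$. It lies between $3/4-1/\sqrt2>1/24$ and $1/2$.
\end{examp}

\begin{examp}
Theorem \ref{main}(a) also fails if $B$ has two Jordan blocks at zero. Let $\Lambda=\{0\}$, and use Lemma \ref{realize} to obtain a real equation with
\[
\Delta(\lambda)=\begin{pmatrix}\lambda^5&0&0\\-\lambda&1&0\\-\lambda^3&0&\lambda\end{pmatrix}+O(\lambda^7).
\]
Then $c=6$, and $P$ consists of the functions $(g,g',g''+\kappa)^T$, where $g$ is a polynomial of degree at most $4$ and $\kappa$ is a constant. The Jordan blocks have sizes $5$ and $1$, so $\delta=8$.

The columns of an element of $V$ lie in $P$. Its rows solve the transposed equation, so they have zero second entry and constant third entry. Comparing dimensions, $V$ consists of all matrices $(\varphi,0,\chi)$ with $\varphi,\chi\in P$ and $\chi$ constant. By Remark \ref{sum}, we may compute $\rho$ and $N$ in $P$.

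An invariant subspace $W\subset P$ of dimension at least $3$ contains an element with $\deg g\ge1$, and differentiating gives $\dim W(0)\ge2$. One of dimension at least $5$ contains an element with $\deg g\ge3$, and then $\dim W(0)=3$. Hence $\rho=2$. However, the element with $g=(\theta-\theta_1)^2(\theta-\theta_2)^2$ and $\kappa=-2(\theta_1-\theta_2)^2$ vanishes at both $\theta_1$ and $\theta_2$. So $N\ge3$.
\end{examp}

\appendix
\section{Proof of Lemma \ref{num}}

Let $w=\sum_{i=j}^m\binom{b_i}{i}$ be a Macaulay representation, and put $k_i=b_i-i+1$, so that $k_m\ge\dots\ge k_j\ge1$. The monomials which precede $x_{k_m}\cdots x_{k_j}x_0^{j-1}$ fall into blocks indexed by $i=m,\dots,j$. Block $i$ consists of $x_{k_m}\cdots x_{k_{i+1}}$ times all monomials of degree $i$ in $x_0,\dots,x_{k_i-1}$. It has $\binom{b_i}{i}$ elements, of which $\binom{b_i-1}{i}$ are free of $x_0$. So these blocks make up the first $w$ monomials, and (a) follows.

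Let $\mu_1,\mu_2,\dots$ be the monomials free of $x_0$, in order. Write $\mu_k=x_1^{d_k}\nu_k$, with $\nu_k$ free of $x_1$. The full list is obtained by replacing each $\mu_k$ with the run
\[
x_0^{d_k}\nu_k,\quad x_0^{d_k-1}x_1\nu_k,\quad\dots,\quad x_1^{d_k}\nu_k .
\]
Now decompose $\mu_1,\dots,\mu_s$ into blocks as above, using the Macaulay representation of $s$ and shifting the indices of the variables by one. The replacement adds one variable to each block, so a block of size $\binom{b_i}{i}$ becomes one of size $\binom{b_i+1}{i}$. Hence the position of $\mu_s$ in the full list is
\[
G_m(s)=\sum_{k=1}^s(1+d_k).
\]
Together with (a), this proves (b). We have $d_k=m+1-k$ for $k\le m+1$, and $d_k\ge0$ for all $k$, which proves (c).

If $s\le\binom{m+p-1}{m}$, then $\mu_1,\dots,\mu_s$ involve only $x_1,\dots,x_p$. If one of them has larger degree in $x_i$ than in $x_1$, then interchanging these two variables gives an earlier monomial. So the total degree of $\mu_1\cdots\mu_s$ in $x_1$ is at least its degree in any other variable. Therefore $d_1+\dots+d_s\ge sm/p$, with equality by symmetry when $s=\binom{m+p-1}{m}$. This proves (d). \hfill$\square$

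\end{document}
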